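\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{noitemsep,topsep=3pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{datastructure}{Data Structure}
\newcommand{\nx}{\operatorname{\mathtt{next}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dir}[1]{\overrightarrow{#1}}
\newcommand{\para}[1]{\par\smallskip\noindent\textsf{\textbf{#1}}\hspace{0.5em}}

\title{The Contiguous Art Gallery Problem is in $\Theta(n\log k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Contiguous Art Gallery} problem asks to split the boundary of a simple $n$-gon into the minimum number $k$ of chains, each of which is visible from a single point. De Berg, Conradi, van der Hoog and Rotenberg solved it in $O(n\log n)$ time and showed that this is optimal when $k=\Theta(n)$.

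We determine the complexity for every $k\ge2$. For polygons in general position we give a deterministic $O(n\log k)$-time algorithm on the real RAM. In particular, the running time is linear for any constant number of guards. We also prove a matching $\Omega(n\log k)$ lower bound for algebraic computation trees.
\end{abstract}

\section{Introduction}

The \textsc{Art Gallery} problem asks for the fewest points that together see a polygon $P$. It is $\exists\mathbb R$-complete~\cite{AAM}, even if only the boundary $\partial P$ has to be seen~\cite{Stade}. In contrast, Lee and Preparata~\cite{LP} decide in linear time whether one guard suffices.

\para{Contiguous Art Gallery.}
Shermer proposed the variant in which each guard is responsible for one contiguous part of $\partial P$. Three groups independently gave polynomial-time algorithms~\cite{Merrild,Biniaz,Robson}, which were merged in~\cite{Merged}. With $k$ denoting the optimum, the running time was lowered to $O(kn^2\log^2n)$ in~\cite{BCHS}, and then to $O(n\log n)$ by de Berg, Conradi, van der Hoog and Rotenberg~\cite{BCHR}. Their $\Omega(n\log n)$ lower bound uses polygons that need $\Theta(n)$ guards. To our knowledge, no $o(n\log n)$ bound was known even for $k=2$.

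\para{Contribution.}
We prove tight bounds in both parameters.

\begin{theorem}\label{thm:upper}
Let $P$ be a simple polygon with $n$ vertices in general position that needs $k\ge2$ contiguous guards. An optimal solution can be computed deterministically in $O(n\log k)$ time, without knowing $k$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $2\le k\le n$. Algebraic computation trees need depth $\Omega(n\log k)$ to compute the optimum for simple polygons in general position with at most $n$ vertices and optimum at most $k$.
\end{theorem}

Here \emph{general position} means that extending an edge inside $P$ never grazes another vertex. This is weaker than the assumption, used in the proofs of~\cite{BCHR}, that no three vertices are collinear. Our algorithm uses $O(n\log k)$ space, whereas theirs uses linear space.

\para{Technical contribution.}
Like~\cite{Robson,BCHR}, we represent the greedy function $\nx$ by constant and M\"obius pieces. The algorithm of~\cite{BCHR} finds these pieces through $\Theta(n)$ logarithmic-time queries. We replace the queries by linear sweeps, which rest on a new classification of the ways in which a chain stops being guardable. The lower bound adapts the `lasers' of~\cite{BCHR}, but each guard chooses among $\Theta(n/k)$ of them. Both the yes-instances and the no-instances in our family form connected sets, so we use a theorem of Yao~\cite{Yao} on higher Betti numbers.

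\section{Preliminaries}

The polygon $P$ is closed and has no vertex of angle $\pi$. We write $S(x,y)$ for the shortest path from $x$ to $y$ in $P$, and $\dir{xy}$ for the directed line. We work on the real RAM and handle roots of constant-degree polynomials in constant time.

\para{Parameterizing $\partial P$.}
We parametrize $\partial P$ counter-clockwise by the reals modulo $n$, with the vertices at the integers. In statements about a point $u$, other boundary points are represented in $[u,u+n)$. The \emph{edges of} a chain $[u,v]$ are those that meet $(u,v)$. If $u$ is not a vertex, $e_u$ is the edge containing it. For an edge $e$, $h(e)$ is the closed half-plane to its left.

\para{Problem statement.}
A point $g$ \emph{guards} $[u,v]$ if it sees every point of it. We want to cover $\partial P$ by the minimum number $k$ of guardable chains. By~\cite{LP} we may assume $k\ge2$. Let $\nx(u)$ be the largest $v$ for which $[u,v]$ is guardable. This function is non-decreasing and, by compactness, right-continuous.

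If $g$ guards a chain, the direction from $g$ to a point traversing the chain turns counter-clockwise. The total angle, at most $2\pi$, is the \emph{span}. An edge of the chain is \emph{tight} at $g$ if its line contains $g$.

\para{Chords and general position.}
Extending an edge $e$ inside $P$ beyond its end gives its \emph{forward chord}, which ends at a boundary point $e^+$ after $e$. The \emph{backward chord} ends at $e^-$ before $e$. At a convex vertex the chord is a single point. A chord \emph{cuts off} the part of $P$ that does not contain $e$, and the interior of $e$ is invisible from that part. We assume \emph{general position}: if a segment in $P$ contains an edge, then its relative interior contains no vertex other than the endpoints of this edge. A guard therefore lies on each of its tight edges or on one of that edge's chords.

\para{Visibility core.}
Fix a box with $P$ in its interior. The \emph{core} $K[u,v]$ is the intersection of the box with $h(e)$ over all edges $e$ of $[u,v]$. It contains every guard of $[u,v]$.

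\para{Windows.}
Suppose that $S(u,z)$ makes its first turn at $p$, and that this is a left turn. Extend $up$ beyond $p$ until it hits $\partial P$ at a point $x$. The segment $px$ is a \emph{left window} of $u$, with \emph{pivot} $p$. We call it the window \emph{towards} $z$. Its \emph{pocket} is the part of $P$ bounded by $[x,p]$ and the window, without the window itself. The pocket contains $z$ and is invisible from $u$. Its \emph{cave} is the part bounded by $[p,u+n]$ and $up$.

We write $\ell_u=\dir{up}$, and $\lambda_u$ for the closed half-plane right of $\ell_u$. For $u<s<p$, the \emph{shadow} $Q(u,s)$ consists of the points $g$ strictly left of $\ell_u$ for which the segment $gs$ meets $\ell_u$ only beyond $p$, if at all. If $s$ is strictly left of $\ell_u$, the shadow is an open half-plane. If $s$ is strictly right, it is an open wedge with apex $p$.

Reflecting the plane and reversing the parametrization exchanges left with right and forward with backward. Every definition and lemma thus has a \emph{mirror image}. In particular, a \emph{right window} of $t$ has a line $\ell_t$, a closed half-plane $\rho_t$ left of $\ell_t$, and shadows $Q(t,s)$.

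\begin{observation}\leavevmode
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item If $x$ and $x'$ see $y$, then $S(x,x')$ is a convex path in the triangle $xyx'$, and the region between this path and $y$ lies in $P$. A shortest path meets any segment in $P$ in a connected set.
\item If a closed polygonal curve in $P$ is not contained in a line, then a point weakly left of all its edges sees all of it. In particular, a point of $K[u,v]$ that sees $u$ and $v$ guards $[u,v]$.
\item If $f$ precedes $e$ and $f^+>e^-+n$, then no point sees interior points of both edges.
\item No guard of $[u,s]$ lies in $Q(u,s)$.
\end{enumerate}
\end{observation}

\begin{proof}
(F1) is standard. For (F2), consider the triangles spanned by the given point and the edges. The winding number of the curve counts how many of them cover a generic point, and it vanishes outside $P$. So all non-degenerate triangles lie in $P$. Each remaining edge is joined to one of them by collinear edges. In (F3), the two chords together cut off all of $P$. For (F4), a point strictly left of $\ell_u$ that sees $u$ lies in the cave, so its segment to $s$ meets $up$.
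\end{proof}

\section{Technical Overview}

\subsection{Upper bound}
Section~\ref{sec:class} shows that $\nx(u)$ is determined by at most three edges and windows. Section~\ref{sec:ds} cuts $\partial P$ at $O(k)$ \emph{anchors}, so that every maximal guardable chain contains at least one and at most $O(1)$ of them. Of three constraints, two lie on the same side of an anchor and can be precomputed there.

A guard may be far from its chain, and all $k$ guards may look at the same $\Theta(n)$ obstacles. Section~\ref{sec:windows} nevertheless finds all windows that we need in $O(n\log k)$ time. Section~\ref{sec:function} sweeps over these windows to compute $\nx$, and Section~\ref{sec:alg} composes the result.

\subsection{Lower bound}
In Section~\ref{sec:lower} we build a polygon with $M=\Theta(n/k)$ candidate solutions. Candidate $j$ places $\Theta(k)$ guards at input positions $x_{i,j}$ near a jagged ceiling. It is valid only if each $x_{i,j}$ lies in one of $\Theta(k)$ intervals. The inputs with a valid candidate form a set whose Euler characteristic has absolute value $k^{\Theta(n)}$.

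\section{A combinatorial classification of obstructions}\label{sec:class}

The two cases of our first lemma resemble the bad and good guards of~\cite{BCHR}. Given $u$ and $v$, call a point of a set \emph{lowest} if it lies farthest to the right of $\dir{uv}$.

\begin{lemma}\label{lem:guard}
Let $[u,v]$ have at least two edges. Let $C$ be $K[u,v]$, possibly intersected with a half-plane whose boundary contains $u$ or $v$. Suppose that the set $G$ of guards of $[u,v]$ in $C$ is non-empty.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $S(u,v)$ has a left turn, then it turns only left, by less than $\pi$ in total. Moreover $G=C\cap\lambda_u\cap\rho_v$, where $\lambda_u$ and $\rho_v$ are given by its first and last edge.
\item Otherwise let $g$ be a lowest point of $C$. If $g$ is weakly right of $\dir{uv}$, then $u$ sees $v$ and all points of $K[u,v]$ weakly right of $\dir{uv}$ are guards. If not, then $g$ is a guard of span less than $\pi$, and $C$ lies in the wedge at $g$ opposite to the angle $ugv$.
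\end{enumerate}
\end{lemma}

\begin{proof}
(a) The shape of the path and the inclusion $G\subseteq\lambda_u\cap\rho_v$ follow from (F1). Conversely, $\lambda_u\cap\rho_v$ lies right of every edge of the path. Apply (F2) to $[u,v]$ followed by $S(v,u)$.

(b) Let $g$ be a lowest point of $G$. If it is weakly right of $\dir{uv}$, then $S(u,v)$ has no right turn by (F1). It is thus a segment, and (F2) applies.

Otherwise the chain lies in the wedge $W$ with angle $ugv$, and all of $C\cap W$ consists of guards by (F2). Every line that bounds $C$ at $g$ passes through $W\setminus\{g\}$. Suppose that some direction leads from $g$ into $C$ without ascending. Then the nearest direction of $W$ also leads into $C$, and gives a lower guard. So no such direction exists, which proves the claim.
\end{proof}

Call a point \emph{special} if it is a vertex of $P$, the intersection of two edge lines, or a vertex of a polygon built in Section~\ref{sec:cells}. Call $u\in\partial P$ \emph{generic} if it is not a vertex and lies on no line through two special points, other than the line of $e_u$. We also exclude the breakpoints of the partitions and step functions that we precompute. All but finitely many points are generic.

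\begin{lemma}\label{lem:class}
Let $u$ be generic, let $v=\nx(u)$, and suppose $v\notin e_u$. For all sufficiently small $\eps>0$ and $t=v+\eps$, one of the following holds. In the last three types, $g$ is a guard of $[u,v]$.
\begin{description}
\item[Type E (empty core).] $K[u,t]=\emptyset$.
\item[Type C (chord).] $v$ is a vertex, and either
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $f^+>e_t^-+n$ for an edge $f$ of $[u,v]$, or
\item $u$ has a left window whose pocket contains $t$ and $e_t^-+n$, we have $t\notin\lambda_u$, and no backward chord of an edge of $[u,v]$ ends in $(v,e_t^-+n]$.
\end{enumerate}
\item[Type R (right window).] $g\in K[u,t]$ lies in the pocket of a right window of $t$ whose pivot is interior to $vg$. Two tight edges, $f$ before $e$, satisfy $h(f)\cap h(e)\cap\rho_t=\emptyset$. Every such pair has $h(f)\cap h(e)\subseteq Q(t,u)$. Either the pocket contains $u$, or $g$ is on the backward chord of $e$.
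\item[Type L (left window).] $v$ is a vertex, $g$ lies on a left window of $u$ beyond its pivot, and $\lambda_u\ne h(e_u)$. Exactly one edge $e$ is tight, and $X=h(e)\cap h(e_{t-1})\cap h(e_t)$ lies in $Q(u,t)$. Every point of $X$ that sees $e$ and $v$ lies in the pocket. Either the pocket contains $t$, or $g$ is on the forward chord of $e$.
\item[Type B (both windows).] $S(u,v)$ turns left. Its first and last edge give windows of $u$ and $t$, with $\lambda_u\ne h(e_u)$, $t\notin\lambda_u$ and $u\notin\rho_t$. Their lines meet in $g\in K[u,t]$, beyond both pivots. Exactly one edge $e$ is tight, and $\lambda_u\cap h(e)\cap\rho_t=\emptyset$. The line of $e$ runs from the pocket of $t$ through $g$ into the pocket of $u$.
\end{description}
\end{lemma}

\begin{proof}
Below, (a) and (b) refer to the cases of Lemma~\ref{lem:guard}.

\textbf{Case 1: some guard of $[u,v]$ lies in $h(e_t)$.} Take $C=K[u,t]$. By (F2), no $g\in G$ sees $t$. So by (F1) each such $g$ lies in the pocket of a right window of $t$ whose pivot $p$ is interior to $vg$. Choose $g$ arbitrarily in (a), and lowest in (b). Let $T$ be the intersection of the half-planes of the tight edges, together with $\lambda_u$ if (a) holds and $g\in\ell_u$. We claim that $T$ lies weakly right of $\dir{vg}$.
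\begin{itemize}
\item In (a), $p$ lies on $S(u,v)$ by (F1). So all of $G$ lies on $\ell_v$, and the claim follows from the formula for $G$.
\item In (b), $g$ is not strictly right of $\dir{uv}$, since the triangle $ugv$ would lie in $P$ and $p$ could not exist. If $g$ is strictly left, the claim follows from the opposite wedge in Lemma~\ref{lem:guard}.
\item In (b) with $g$ on the line $uv$, the point $v$ is not between $u$ and $g$. Otherwise $v$ and $p$ would be two vertices interior to $ug$, contradicting genericity or general position. So $\dir{vg}=\dir{vu}$, and the claim holds because $g$ is lowest. Here $p$ comes before $u$ on this line: if $g$ is beyond $u$, then $e_u$ lies on the line and $p$ is its start.
\end{itemize}
Moreover, $T$ meets the line $vg$ only in $g$. Otherwise a tight edge lies on this line with the exterior on the left of $\dir{vg}$. By general position $p$ is an endpoint of this edge, but at $p$ the exterior is on the right.

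Hence $T\cap\rho_t=\emptyset$. By Helly's theorem two of the half-planes defining $T$ suffice for this, and we may use the same two for all small $\eps$. If one of them is $\lambda_u\ne h(e_u)$, we have Type B: the tight edge is unique by genericity, and $h(e)$ meets the wedge $\lambda_u\cap\rho_v$ only in $g$, which fixes the direction of $e$.

Otherwise we have two edges, and we verify Type R. In (a), and when $g$ is on the line $uv$, the point $u$ lies in the pocket and outside $\rho_t$. Then $Q(t,u)$ is the complement of $\rho_t$. In the remaining case the span is less than $\pi$. No direction from $g$ towards the chain leads into $h(f)\cap h(e)$. This forces $g$ to be on the forward chord of $f$ and the backward chord of $e$. So $h(f)\cap h(e)$ lies weakly left of $\dir{ug}$. This half-plane contains $u$ and meets $\ell_t$ only beyond $p$, as required.

\textbf{Case 2: no guard of $[u,v]$ lies in $h(e_t)$.} Then $v$ is a reflex vertex. Rotate a half-plane about $v$ from $h(e_{t-1})$ to $h(e_t)$, and let $h$ be the last one that contains a guard. Take $C=K[u,v]\cap h$ and choose $g$ as before. Then $h$ is the right side of $\dir{vg}$, and no guard lies in its interior.

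Assume that Type E fails and pick $y\in K[u,t]$, with $y=v$ if possible. The point $y$ is not a guard. If $y\ne v$, then $y$ is interior to $h$, since otherwise the segment $gy$ would contain $v$. We show that either Type C holds, or we can arrange the following.
\begin{quote}
$(*)$ $g$ is on a left window of $u$ beyond its pivot, and all points of $K[u,v]\cap\lambda_u$ near $g$ are guards.
\end{quote}

In (a), suppose first that $g\in\ell_v$. Then the backward chord of $e_t$ stays in the cave of $v$, whose boundary chain lies in the pocket of $u$. Any other backward chord that enters this cave crosses $\ell_v$ before $g$, so the half-plane of its edge excludes $g$. This is Type C(2). If $g\notin\ell_v$, move $g$ towards $y$. It remains a guard until it leaves $\lambda_u$. For $y\ne v$ this must happen at once. For $y=v$ it happens before $g$ reaches $v$, and we stop $g$ on $\ell_u$. This gives $(*)$.

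In (b), $y\ne v$, since by (F2) the point $v\in K[u,v]$ would be a guard. Also, $g$ is not strictly right of $\dir{uv}$, since it could then move towards $y$. The points of $gy$ close to $g$ lie in the core but are not guards. So the boundary outside $[u,v]$ touches $ug$ or $vg$.

This rules out that $g$ is on the line $uv$. Indeed, $y$ would be strictly left of $\dir{uv}$, so $\dir{vg}=\dir{vu}$, and $e_u$ could lie on this line only by pointing towards $v$. Thus $g$ would be on the segment $uv$, which no outside vertex touches, by genericity and general position.

So the span is less than $\pi$. Since $g$ cannot move towards $v$ within $C$, it is on the forward chord of some edge $f$. If an outside boundary point $z$ lies on $vg$, then $e_t^-+n<z\le f^+$, which is Type C(1). Otherwise an outside vertex is interior to $ug$, and $(*)$ holds.

Finally, assume $(*)$. If $\lambda_u=h(e_u)$, then $K[u,v]$ avoids the interior of $h$. So $y=v\in\lambda_u$, which we have excluded in both cases. By genericity at most one edge is tight. As $\ell_u$ crosses the line $vg$, exactly one edge $e$ is tight, and $h(e)\cap\lambda_u$ avoids the interior of $h$. This wedge also avoids $v$: in (a) because $v\notin\lambda_u$, and in (b) because $v\in h(e)$ would give $y\notin h(e)$. Hence $X\cap\lambda_u=\emptyset$.

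In (a), the points $v$ and $t$ lie in the pocket and outside $\lambda_u$, and Type L follows. In (b) we have $e=f$. The half-plane $h$ contains $X$ and $v$, and meets $\ell_u$ only from $g$ onwards, so $X\subseteq Q(u,t)$. If $x\in X$ sees $e$ and $v$, then $S(g,x)\subseteq h(e)\cap h$ by (F1). This set meets $\lambda_u$ only in $g$, so $x$ is in the pocket.
\end{proof}

\section{Intermezzo: data structures and blocks}\label{sec:ds}

We use the following results. All of them need linear preprocessing time, given linear-time triangulation~\cite{Chazelle}.

\begin{datastructure}[\cite{GHLST}]\label{ds:spm}
The \emph{shortest path map} of a point $z$ splits $\partial P$ into $O(n)$ intervals. On each, the \emph{parent} of $y$, which is the first turning point of $S(y,z)$ or else $z$, is constant.
\end{datastructure}

\begin{datastructure}[\cite{GH,HS}]\label{ds:query}
Ray-shooting queries take $O(\log n)$ time. A shortest path is returned in $O(\log n)$ time and can then be listed in constant time per edge. All but $O(\log n)$ of its edges belong to a fixed set of size $O(n)$.
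\end{datastructure}

The next lemma is the kernel algorithm of~\cite{LP} with an arbitrary initial polygon.

\begin{lemma}\label{lem:lp}
Consider $j$ consecutive edges, in either order, whose directions wind through a range of at most $4\pi$. A convex $c$-gon can be intersected with their half-planes, one at a time, in $O(c+j)$ total time. We can also maintain the two tangents from the current boundary point, and make additional cuts at amortized constant cost if a vertex to be removed is given.
\end{lemma}

\begin{proof}
Make the first cut by brute force. From then on, the current boundary point is not interior to the polygon. The next line passes through this point. If it cuts off anything, it cuts off a tangent vertex, from which we walk and delete. A deleted tangent vertex is replaced by an endpoint of the new edge.

Now move the boundary point along its edge. It turns monotonically around every surviving point of the polygon, by at most $5\pi$ over the whole process. So it crosses the line of each polygon edge $O(1)$ times, and only then does a tangent pointer move.
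\end{proof}

The directions of a guardable chain wind through at most $3\pi$, so the lemma applies to such chains.

\begin{lemma}\label{lem:blocks}
In $O(n\log k)$ time we can cut $\partial P$ at $b=O(k)$ vertices, called \emph{anchors}, into \emph{blocks} with the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item If $s<s'$ lie in one block, then $S(s,s')$ has no left turn. So $s'$ is in no pocket of a left window of $s$.
\item Each block $I=[a,m]$ has a guard $g_I$ outside every closed region bounded by a subchain of $I$ and a segment in $P$. So its edges $f$ satisfy $f^+<a+n$ and $f^-+n>m$.
\item For each anchor $m$ we obtain a chain $L(m)=[x-1,m]$ and a point $g_L\in K[x-1,m]$ that guards $[x,m]$. We also obtain their mirror images $R(m)$ and $g_R$. Both chains meet $O(1)$ blocks, and their union contains every guardable chain through $m$.
\end{enumerate}
\end{lemma}

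\begin{proof}
Suppose that a core is stored in a balanced search tree. Lemma~\ref{lem:guard} gives, in $O(\log n)$ time, a candidate that is a guard if any guard exists. Two ray-shooting queries verify it, by (F2).

To find the longest guardable chain that starts at a given vertex and ends at a vertex, run Lemma~\ref{lem:lp} on a tree with amortized constant update time, such as a $(2,4)$-tree. Test after every $\lceil\log n\rceil$ edges, until the test fails or the directions wind too far. Then run again, testing each edge of the last batch. For a chain of $j$ edges this costs $O(j+\min(j,\log n)\log n)$. For $O(k)$ chains of total length $O(n)$, the cost is $O(n+\min(n\log n,k\log^2n))=O(n\log k)$.

Cut $\partial P$ greedily in this way. A guardable chain contains at most three of the cut points, so there are $O(k)$ of them. Split each greedy chain, with guard $g$, into $O(1)$ blocks. Each is a single edge, or avoids $g$ and has span less than $\pi$ from $g$. Every block now has a guard, not on the block, of span less than $\pi$. This gives (B1) by (F1). It gives (B2) because a guard inside such a region has span at least $\pi$.

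For (B3), let $x$ be the smallest vertex for which $K[x-1,m]$ contains a guard of $[x,m]$. The same procedure finds it, using the extra half-plane in Lemma~\ref{lem:guard}.
\end{proof}

Call two blocks \emph{near} if they are at most $c$ blocks apart, for a constant $c$ so large that any two blocks meeting $L(m)\cup R(m)$ are near.

\section{Computing the windows}\label{sec:windows}

\begin{definition}
Let $u$ lie in the block $I=[a,m]$. With $f$ ranging over the edges of $[u,m]$, the \emph{moving targets} of $u$ are
\[
w^+(u)=\max\bigl(m,\ \max\nolimits_f f^+\bigr),\qquad w^-(u)=\min\bigl(a+n,\ \min\nolimits_f f^-+n\bigr),
\]
and their mirror images. The \emph{final target} of $I$ is $w^+(a)$. If $g_L\ne m$, let $z(m)$ be the first boundary point at or beyond $g_L$ on the ray from $m$ through $g_L$. The \emph{fixed targets} of $u$ are the anchors $m$, the points $z(m)$ and the final targets of all blocks near $I$, and their mirror images.
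\end{definition}

An edge that changes a moving target is a \emph{record}. Restricting attention to such chords is familiar from the two-guard problem~\cite{Heffernan}. That paths between two separated chains can be read off a few shortest path trees goes back to Suri~\cite{Suri}.

\begin{lemma}\label{lem:windows}
In $O(n\log k)$ time we can split the edges into $O(n\log k)$ \emph{elementary intervals}, on each of which all targets, and the pivots and sides of the windows towards them, are constant and known. For the windows whose target lies in a near block, $O(n)$ intervals suffice.
\end{lemma}

\begin{proof}
\textbf{Fixed targets.} Let $z$ be a fixed target for $I=[a,m]$. If $z\in I$, we split $I$ at $z$. List $S(a,z)$ and $S(m,z)$ until they merge, and compute the shortest path map in the funnel between them. Each funnel edge has an endpoint in $I$, or its extension hits $I$. So any segment is a funnel edge only $O(1)$ times. By Data Structure~\ref{ds:query}, the total size and time are $O(n+b\log n)=O(n\log k)$.

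\textbf{A hierarchy of maps.} Fix a triangulation. For a range $\mu$ of blocks, let $P_\mu$ be formed by the smallest subtree of triangles that contains all edges of $\mu$. It contains all shortest paths between points of $\mu$. A diagonal is interior to $P_\mu$ only if one of its endpoints is interior to $\mu$. So for disjoint ranges these polygons have total size $O(n)$.

Build a balanced binary tree on the blocks. For each node $\mu=[\alpha,\alpha']$ with sibling $\nu$, compute the shortest path maps of $\alpha$ and $\alpha'$ in $P_{\mu\cup\nu}$, and subdivide $\mu$ and $\nu$ accordingly. This takes $O(n\log k)$ time.

\textbf{Between records.} We move $u$ backwards through $I$ and follow one moving target $w$. Until the first record, $w$ is a fixed target. After a record, $S(u,w)$ is a single segment, and from then on we maintain it as a stack. An edge is a record exactly when its chord cuts off $w$, which we read off the first edge and first turn of $S(u,w)$.

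Take siblings with $I\subseteq\mu$ and $w\in\nu$. As $u$ moves, the path changes only by losing or gaining a first vertex. Suppose it gains $r$, followed by $q$. One of $\alpha,\alpha'$ lies on the same side of the path as $r$, say $\alpha$, and that side is pinched at $r$. Hence $S(u,\alpha)$ or $S(q,\alpha)$ passes through $r$. So $r$ is a parent of $u$ or of $q$, and we can find the next change in constant time.

A parent of $u$ is gained $O(1)$ times per interval of the subdivision. A parent $r$ of $q$ is gained only when $u$ is at a vertex, or at the point where the ray from $q$ through $r$ leaves $P$. As $u$ sweeps $\mu$ once, the number of changes charged to $\mu$ is $O(|P_{\mu\cup\nu}|)$. This sums to $O(n\log k)$. For targets in near blocks, the same count applies with $\mu=I$ and with $\nu$ the other near blocks. It then sums to $O(n)$, as do the sizes of the maps of near fixed targets.

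\textbf{Shooting the records.} It remains to find where each record chord ends. If $b>\sqrt n$, we can afford $O(\log n)$ time per record. Otherwise, cut each subdivided chain $\nu$ into \emph{chunks} of $b^2$ intervals. Enclose each chunk in a box, join its two extreme points to the box, and preprocess the two resulting polygons for ray shooting. The first intersection of a ray with the chunk is then found in $O(\log b)$ time.

The target moves monotonically, so we scan the chunks outside $I$ in order. We intersect the current record's ray with the current chunk, and advance unless the intersection is the end of the chord. Over all blocks this makes $O\bigl(n+b\log b\,(1+n/b^2)\bigr)=O(n)$ queries.

We finally need a constant-time test of whether the start $r\in\mu$ of the chord sees the intersection $z\in\nu$. Accept if one is a parent of the other. Otherwise let $\Sigma=S(\alpha,\alpha')$. For a boundary point $y$, the paths $S(y,\alpha)$, $S(y,\alpha')$ and $\Sigma$ enclose a pseudo-triangle. We store its side $B(y)\subseteq\Sigma$ with the maps. The sides $B(r)$ and $B(z)$ turn in opposite directions, so they overlap in at most one edge.

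Now $r$ sees $z$ if and only if $rz$ contains a point $c\in B(r)\cap B(z)$ such that, for both $y\in\{r,z\}$, the segment $yc$ lies in the pseudo-triangle of $y$. For $y\ne c$ this is a local condition: $y$ must be a corner, and $yc$ must enter the pseudo-triangle at $y$ and reach $c$ from the inside.
\end{proof}

We also split an elementary interval whenever the line of one of its windows passes a near anchor.

\section{Computing the function}\label{sec:function}

\subsection{Cells and corners}\label{sec:cells}

Fix an anchor $m$ and let $I=[a,m]$ be the block ending there. A \emph{run} starts with the bounding box and moves $u$ backwards from $m$, one elementary interval $(u_1,u_2)$ at a time. It cuts the current polygon by each $h(e_u)$. The \emph{plain run} does nothing else, and covers $L(m)$.

Three further runs use the targets $m$ (on $L(m)$), $w^+$ and $w^-$ (on $I$). They make one more cut whenever the window towards their target is a left window. Let $p$ be its pivot, and let $Q_1$ be the open limit of $Q(u,m)$ as $u\to u_1$. Pick a \emph{start vertex} of the polygon. For $w^+$ it is the farthest vertex on the right tangent from $m$. For the other targets it is the vertex on the left tangent from $u_1$. If it lies in $Q_1$, take the maximal boundary arc in $Q_1$ around it and cut along the segment joining the ends of this arc. We call the removed part a \emph{cap}. If the arc is the whole boundary, the cap is the whole polygon.

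Since $Q_1$ is convex, (F4) shows that no guard of $[u_1,m]$ is removed. Split the cap by the rays from $p$ through its vertices, and let $Z(u)$ be the piece met by the ray $\ell_u$ beyond $p$, if there is one. At most two edges of the polygon before the cut bound $Z(u)$. Their half-planes are the \emph{corner half-planes} of $u$, and they contain all guards of $[u,m]$.

The \emph{cells} of a run are its final polygon, followed by all removed parts and pieces in order of increasing $u$. All cells are closed. In the plain run, each $K[u,m]$ is the union of an initial sequence of cells. In the other runs, a point of $Q_1$ outside $\lambda_u$ lies in $Q(u,m)$. Hence
\begin{equation}\label{eq:cells}
\text{every guard of $[u,m]$ lies in $Z(u)\cap\lambda_u$ or in a cell before $Z(u)$.}
\end{equation}

The run for $w^+$ also defines a ray. Take the points in $h([m-1,m])$ and in the corner half-planes of $u$ that avoid $Q(u,m)$, and let $r_0(u)$ be the right tangent from $m$ to this set. Let $r(u)$ be the leftmost of the rays $r_0(s)$ for $s\in[u,m]$. This ray turns monotonically, and no guard of $[u,m]$ is strictly right of it.

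By Lemmas~\ref{lem:lp} and~\ref{lem:windows}, all runs and rays take $O(n\log k)$ time. We refine the elementary intervals by their breakpoints.

\begin{lemma}\label{lem:corner}
Let $u\in(a,m]$ and $u'=u-\eps$. Let $g\in K[u',m]$ guard $[u,m]$. Suppose that for all small $\eps>0$, $g$ lies in the pocket of a left window of $u'$ whose pivot $p$ is interior to $ug$. Then $K[u',m]$ meets this window. For every tight edge $e$ of $[u',m]$, one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $g$ is on the forward chord of $e$. The window is the one towards $w^+(u')$. Some tight edge $e'$ gives a corner half-plane of $u'$ and satisfies $h(e')\cap\lambda_{u'}\subseteq h(e)$. As $\eps\to0$, the ray $r(u')$ tends to the ray through $g$.
\item $g$ is on the backward chord of $e$. If the pocket contains a boundary point outside $I$, then the window is the one towards $w^-(u')$. In that run $g\in Z(u')\subseteq h(e)$, and all earlier cells lie in $h(e)\cap\lambda_{u'}$.
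\end{enumerate}
\end{lemma}

\begin{proof}
By (B1) the pocket avoids $[u',m]$, so all segments from $g$ to the chain cross the window. Thus the span is at most $\pi$, the point $g$ lies on a chord of $e$, and this chord ends in the pocket. By (F1), the path $S(g,g_I)$ lies in $K[u',m]$. It meets the window, at a guard $g^*$ of $[u',m]$.

(a) The half-plane $h(e)$ excludes the far part of $\ell_{u'}$. So for small $\eps$, the far end $\kappa$ of $K[u',m]\cap\ell_{u'}$ lies on the forward chord of a tight edge $e'$, and $\kappa\to g$. It lies between $g$ and $e'$, and thus guards $[u',m]$ by (F2). The inclusion $h(e')\cap\lambda_{u'}\subseteq h(e)$ follows from $\kappa\in h(e)$. A forward chord with $f^+\ge p$ would cut off $\kappa$. So $w^+(u')$ lies in the pocket.

Seen from $\kappa$, the edge $e'$ lies between $u'$ and $m$. Hence every point of $h(e')$ strictly right of $\dir{m\kappa}$ lies in $Q(u',m)$. The guard $\kappa$ is on the boundary of the current polygon, and the arc from $\kappa$ to the start vertex lies in $Q_1$. So $\kappa$ is in the cap, $h(e')$ is a corner half-plane, and $r_0(u')$ passes through $\kappa$. As $\kappa$ is a guard, so does $r(u')$.

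(b) A backward chord that ends before the pocket would cut off $g^*$. By assumption, $a+n$ does not come before the pocket either. So $w^-(u')$ lies in the pocket, and $w^-(u')\le e^-+n<p$.

For every $s$ in the elementary interval of $u'$, the pocket of $s$ therefore contains $e^-+n$. By (B1) it avoids $e$. So the chord crosses the window of $s$, and $\ell_s$ enters $h(e)$ only beyond $p$. Two things follow. First, the sets $h(e)\cap\lambda_s$ grow with $s$. Second, as $m\in h(e)$, we have $h(e)\setminus\lambda_s\subseteq Q(s,m)$. The current polygon lies in $h(e)$, so the cut is made along $\ell_{u_1}$. The polygon contains $g$ and $g^*$, and the claims follow.
\end{proof}

\subsection{Two sweeps}

We now report chains that are not guardable. A chain is \emph{excluded} if it contains a reported chain. Let $\beta(u)=\inf\{t:[u,t]\text{ is excluded}\}$, so that $\beta\ge\nx$.

\begin{lemma}\label{lem:sweeps}
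In $O(n\log k)$ time we can compute such a step function $\beta$, for which the following statements and their mirror images hold. Here $m$ is any anchor and $u\in L(m)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $t$ is beyond $R(m)$, or if $t\in R(m)$ and $K[u,m]\cap h(e_t)=\emptyset$, then $[u,t]$ is excluded.
\item Suppose that the conclusion of Lemma~\ref{lem:corner}(b) holds. If $t\in R(m)$, $g\in K[m,t]$ and $h(e)\cap\lambda_{u'}\cap h(e_t)=\emptyset$, then $[u',t]$ is excluded.
\item Let $g$ guard $[m,v]$. Suppose that for all small $\eps>0$, the point $t=v+\eps$ lies in the block starting at $m$ and has a right window with $g$ and $g_L$ in its pocket. If $K[u,m]\cap\rho_t=\emptyset$, then $[u,t]$ is excluded.
\end{enumerate}
\end{lemma}

\begin{proof}
Chains $[m,t]$ that leave $R(m)$ are reported by (B3).

\textbf{Cells against edges.} We perform the following for the plain run and for the run of $w^-$. Keep a current cell and a current edge $f$ of $R(m)$, starting with the first of each. Intersect what is left of the cell with $h(f)$. If the result is non-empty, go to the next edge. Otherwise discard the cell and go to the next cell. By Lemma~\ref{lem:lp} this takes linear time. A cell discarded at $f$ contains no guard of a chain from $m$ into the interior of $f$.

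In the plain run, when the last cell of $K[u,m]$ is discarded at $f$, we report the chains from $u$ into $f$. This gives (i), because the sweep cannot pass $e_t$ before then.

In the other run, whenever a piece $Z$ and an edge $f$ are current, we report the chains from $s$ into $f$ for all $s$ with $Z(s)=Z$ and $Z\cap\lambda_s\cap h(f)=\emptyset$. This takes constant time, and is correct by~\eqref{eq:cells}. In (ii), the cells before $Z(u')$ miss $h(e_t)$, so the sweep does not pass $e_t$ before reaching $Z(u')$. This cell contains $g$, so it survives until $e_t$ is current. Thus $[u',t]$ is reported.

\textbf{Cores against windows.} Let $J$ be the block starting at $m$. Consider those $t\in J$ that have a right window towards $z=z(m)$ with $g_L\notin\rho_t$. By (B1), $m$ is not in the pocket. So the segment $mz$ crosses the window from left to right, and $g_L$ is in the pocket. It also follows that the directions of these lines $\ell_t$ lie in one half-circle.

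If $K[u,m]\cap\rho_t=\emptyset$, then $[u,t]$ is not guardable. Indeed, the shortest path from a guard to $g_L$ would lie in $K[u,m]$ by (F1), and it would meet the window.

Keep only those $t$ whose direction is at least as far counter-clockwise as all earlier ones. Sweep over them in order, starting with $u$ on the first edge of $L(m)$. Maintain the vertex of $K[u,m]$ that is leftmost with respect to $\ell_t$. While it is outside $\rho_t$, report $[u,t]$, advance $u$ by one edge and add the next plain cell. The pointer passes each polygon edge once, so this takes linear time.

In (iii), the pocket contains $g_L$ and hence $z$. It remains to show that $t$ is kept. Between $v$ and $t$ the line turns counter-clockwise about one pivot. So let $t'\le v$, and compare the segments from $t'$ and from $t$ to the far ends of their windows. If they cross, the second crosses the first from right to left, as desired. Otherwise, since both pockets contain $z$, the pocket of $t$ lies in the pocket of $t'$. This is impossible because $g$ sees $t'$.

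Each sweep reports its chains in order of one endpoint, and each block takes part in $O(1)$ sweeps. So $\beta$ is obtained by merging.
\end{proof}

\subsection{A local test}

Let $u\in I=[a,a']$ and $t\in J=[m,m']$, where $I$ and $J$ are blocks with $a'\le m<t<a+n$ and $u\in L(m)$. Let $\bar r(t)$ be the mirror image of the ray $r$. Let $\bar w(t)$ be the mirror image of $w^+$, that is, the minimum of $m$ and of $e^-$ over the edges $e$ of $[m,t]$.

For the given $K[u,m]$, we cut the elementary interval of $t$ whenever $\bar r$ passes a vertex of this core. We then collect the following $O(1)$ half-planes:
\begin{itemize}
\item $h(e_t)$ and $h(e_{t-1})$;
\item the corner half-planes of $u$, and the mirrored ones of $t$, for all anchors between $u$ and $t$;
\item the half-planes of the edges of $K[u,m]$ that $\bar r$ meets during the interval of $t$, including its limit positions.
\end{itemize}

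\begin{definition}
The pair $(u,t)$ \emph{fails} if one of the following holds.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item The intersection of these half-planes is covered by the shadows $Q(u,t)$ and $Q(t,u)$ of those computed left windows of $u$ and right windows of $t$ whose pivots lie outside $[u,t]$.
\item $w^+(u)$, or the final target of a block between $I$ and $J$, exceeds $\bar w(t)+n$.
\item $\bar w(t)=e_t^-$, and $u$ has a left window towards $m'$ with pivot $p>e_t^-+n$ and $t\notin\lambda_u$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:test}
If $(u,t)$ fails, then $[u,t]$ is not guardable. Conversely, let $u\in I$ be generic with $v=\nx(u)<a+n$. Then $\beta(u)=v$, or $(u,v+\eps)$ fails for all small $\eps>0$.
\end{lemma}

\begin{proof}
(T1) is correct by (F4), and (T2) by (F3). In (T3), the backward chord of $e_t$ ends in the pocket, by (B2). It cannot enter the pocket from the left of $\ell_u$. So $t$ lies in the pocket, and so does every point that sees $t$.

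For the converse, let $J$ be the block of $t=v+\eps$. We go through the types of Lemma~\ref{lem:class}.

\textbf{Type E.} The cores $K[u,m]$ and $K[m,t]$ are disjoint. By Helly's theorem, one of them misses the half-plane of a single edge of the other chain. Apply Lemma~\ref{lem:sweeps}(i) or its mirror image.

\textbf{Type C.} Case (1) gives (T2). In case (2), all backward chords from $J$ end after $m'$ by (B2). So $\bar w(t)=e_t^-$ and the pocket contains $m'$, which gives (T3).

\textbf{Type R.} Suppose first that $f$ and $e$ both precede $m$. Then $K[u,m]\cap\rho_t=\emptyset$. The path $S(g,g_L)$ lies in this core, so it stays in the pocket, and Lemma~\ref{lem:sweeps}(iii) applies.

Otherwise $e$ lies in $J$, and we use the mirror image of Lemma~\ref{lem:corner}. As $K[m,t]$ meets the window, $f$ precedes $m$. If $g$ is on the forward chord of $e$, then the pocket contains $u$, and the mirror image of Lemma~\ref{lem:sweeps}(ii) applies. If $g$ is on the backward chord, then $\bar r(t)$ tends to the ray through $g$. So we collected the edges of $K[u,m]$ at $g$, whose half-planes intersect in a subset of $h(f)$. We also collected a tight edge $e'$ with $h(f)\cap h(e')\cap\rho_t=\emptyset$. Hence (T1) holds.

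\textbf{Type L.} If $e$ lies in $I$, then by Lemma~\ref{lem:corner} we computed the window, and $g$ lies on its cap. By genericity $g$ is not a vertex of the cap, so $h(e)$ is a corner half-plane. As $X\subseteq Q(u,t)$, (T1) holds.

Otherwise $K[a',t]\subseteq X$. By Lemma~\ref{lem:sweeps}(i) we may assume $t\in R(a')$. The point $g_R$ of the anchor $a'$ lies in $X$ and sees $e$ and $v$, so it is in the pocket. By the mirror image of Lemma~\ref{lem:sweeps}(iii), $\beta\le v$ just before $u$. As $u$ is generic, $\beta(u)=v$.

\textbf{Type B.} Both shadows are half-planes. For (T1), it suffices to show that we collected $h(e)$ and computed both windows.

If $e$ lies in $I$, then by (B1) it avoids the pocket of $u$. So $g$ is on its forward chord, and Lemma~\ref{lem:corner}(a) gives $h(e)$. The case of $J$ is symmetric. Let $e$ lie between $I$ and $J$. Up to symmetry, the end of $e$ lies in the pocket of $u$, and so does $m$. The run with target $m$ then cuts off a whole half-plane. Its cap has $g$ on an edge along $e$, and $g$ is not special. So $h(e)$ is a corner half-plane.

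By symmetry we consider only the window of $u$. Its pocket contains $t$. If it contains $m$ or $m'$, we are done. Otherwise it is bounded by a subchain of $J$. Then $e$ is not in $J$. If it were, $S(g,g_J)$ would start inside $h(e)\cap\rho_v$, so it would enter the pocket and never leave, contradicting (B2). Hence $e$ avoids the pocket, and its forward chord passes through $g$ and ends there. No forward chord of an edge of $[u,m]$ cuts off $g$. So the pocket contains $w^+(u)$ if $e$ lies in $I$, and the final target of the block of $e$ otherwise.
\end{proof}

\subsection{Bounding the number of pieces}

For a block $[a,a']$ and $u\in[a,a')$, let $F(u)=\min(\nx(u),a+n)$. The linear bound on the number of pieces below was proved for $k\ge4$ in~\cite{BCHR}. We give an argument for all $k$. Like theirs, it uses that a convex hull undergoes $O(n)$ structural changes during $n$ first-in-first-out updates~\cite{CHP}.

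\begin{lemma}\label{lem:function}
$F$ consists of $O(n)$ pieces, each a constant or a M\"obius transformation. It can be computed in $O(n\log k)$ time.
\end{lemma}

\begin{proof}
\textbf{Computation.} We walk along the graph of $F$, keeping an interval $U$ for $u$ and an interval $V=[t_1,t_2)$ for $t$, with $\nx\ge t_1$ on $U$. We refine the intervals by the steps of $\beta$. On $U\times V$, the test is a semi-algebraic condition of constant size. Let $\psi(u)$ be the minimum of $\beta(u)$ and the infimum of the failing $t\in V$.

By Lemma~\ref{lem:test}, every generic $u\in U$ has $\psi(u)\ge\nx(u)$, with equality if $\nx(u)\in V$. So in constant time we find the initial part of $U$ that is mapped into $V$, and $\nx$ on this part. Right-continuity determines the non-generic values. We then advance $U$ or $V$, never letting $V$ pass $a+n$.

During the walk $K[u,m]$ grows cell by cell and $\bar r$ turns monotonically. So the edges that $\bar r$ meets can be maintained in amortized constant time. The walk takes $O(n\log k)$ steps, after which we merge equal adjacent pieces.

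\textbf{Size.} As $u$ increases, the edges of $[u,\nx(u)+\eps]$ change in first-in-first-out order. Applying~\cite{CHP} to the upper and lower envelopes of their lines shows that the cores have $O(n)$ vertices in total. For each such vertex and each edge defining it, mark the end of the maximal chain that meets this edge and is guarded by the vertex, if there is one. Also mark the vertices of $P$. In Types E, C, L and R the value $v$ is marked.

In Type B, $v$ is obtained by projecting $u$ through one pivot onto the line of $e$, and from there through the other pivot onto $e_t$. This is a M\"obius transformation. By the proof of Lemma~\ref{lem:test}, both windows have targets in near blocks. By Lemma~\ref{lem:windows}, we can therefore cut the points with unmarked values into $O(n)$ intervals on which $e_u$, $e_t$ and $O(1)$ candidate pivots are fixed and no marked value is passed.

Within such an interval the two pivots determine $e$. To see this, let $u_1<u_2$ have the same pivots, with values $v_1,v_2$, guards $g_1,g_2$ and different tight edges. Follow the boundary of the core from $g_1$ into $\rho_{v_1}$. Since $g_2$ is the far end of the core on $\ell_{u_2}$, we reach a vertex inside $\lambda_{u_2}\cap\rho_{v_1}$. By Lemma~\ref{lem:guard}(a) it guards $[u_2,v_1]$. So it marks a value in $[v_1,v_2]$, a contradiction. Hence $F$ is determined on each interval by $O(1)$ edges and windows, and has $O(1)$ pieces there.
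\end{proof}

\section{\boldmath An $O(n\log k)$-time algorithm}\label{sec:alg}

The last step follows the scheme of~\cite{ABOSY,Robson,BCHR}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The optimum $k$ is the least $j$ with $\nx^j(u)\ge u+n$ for some $u$. We may use $F$ instead of $\nx$. Indeed, if $F(u)\ne\nx(u)$, then $F(u)=a+n$, and so $F^2(u)\ge u+n$.

Compute $F$ by Lemma~\ref{lem:function}. Let $x_i=F^i(0)$, and let $k'$ be minimal with $x_{k'}\ge n$. If $F^k(u)\ge u+n$, then the same holds for all iterates of $u$. One of these lies in $[x_0,x_1]$ modulo $n$. By monotonicity, $k\in\{k'-1,k'\}$, and it suffices to examine $F^{k'-1}$ on $[x_0,x_1]$.

This function is the composition of the restrictions $F\colon[x_i,x_{i+1}]\to[x_{i+1},x_{i+2}]$, which have $O(n)$ pieces in total. Two non-decreasing functions of this kind can be composed by a linear merge, and their numbers of breakpoints at most add up. Composing along a balanced binary tree thus takes $O(n\log k)$ time. On each piece, $F^{k'-1}(u)\ge u+n$ is a quadratic inequality. We obtain $k$ and an optimal set of chains. Lemmas~\ref{lem:guard} and~\ref{lem:lp} give their guards in $O(n+k\log n)=O(n\log k)$ time.
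\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{theorem}[Yao~\cite{Yao}]\label{thm:yao}
There are constants $c_1,c_2>0$ such that every algebraic computation tree deciding membership in a compact semi-algebraic set $Y\subseteq\mathbb R^N$ has depth at least $c_1\log b_i-c_2N$, for each Betti number $b_i$ of $Y$.
\end{theorem}

Fix integers $r\ge3$ and $M\ge2$. We build the polygon in three steps, each on a much smaller scale than the one before.

\para{The skeleton.}
Take the vertices $(10i,0)$, $(10i+4,-4)$, $(10i+9,-2)$, $(10i+8,-2)$ for $i=0,\dots,r-1$, followed by
\[
(10r,0),\quad(10r,20r),\quad(10r+1,20r),\quad(10r+1,40r),\quad(0,40r).
\]
The top edge is the \emph{ceiling}. Mark the \emph{sites} $s_{2i}=(10i+1,-1)$ and $s_{2i+1}=(10i+9,-1)$ for $0\le i<r$, with indices modulo $2r$. For $1\le i\le2r$, \emph{stage} $i$ is the chain from $s_{i-1}$ to $s_i$. It has a guard $g_i$ on the line of a \emph{barrier} edge:
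\begin{itemize}
\item Stage $2i+1$ is a valley. Its guard is $(10i+5,-2)$, and its barrier is its horizontal edge.
\item Each even stage below $2r$ is a \emph{hill}. Its guard is $(5r,40r)$, and its barrier is the ceiling.
\item Stage $2r$ has the guard $(5r,20r)$, and its barrier is the edge at height $20r$.
\end{itemize}
The following properties can be read off the coordinates.
\begin{enumerate}[label=(S\arabic*)]
\item $g_i$ is strictly left of all edges of its stage other than the barrier. The open segments from $g_i$ to its two sites avoid $\partial P$.
\item Seen from $s_i$, the guard $g_i$ is strictly left of $g_{i+1}$.
\item Both sites of stage $i$ are strictly on the same side of the barrier line. The wedge left of $\dir{s_{i-1}g_i}$ and right of $\dir{s_ig_i}$ meets the half-plane of the barrier only in $g_i$.
\end{enumerate}
They survive small perturbations that keep each $g_i$ on its barrier line. So we may assume that no three vertices are collinear.

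\para{The staircases.}
On the barrier line of stage $i$, choose points $q_{i,0},\dots,q_{i,M+1}$ very close to $g_i$, ordered from left to right as seen from the sites. All hills use the same points $c_j=q_{i,j}$. Replace a tiny neighbourhood of $s_i$ by a staircase with edges
\[
B_{i,0},\,A_{i,0},\,B_{i,1},\,A_{i,1},\,\dots,\,B_{i,M},\,A_{i,M},
\]
where $B_{i,j}$ points away from $q_{i,j+1}$ and $A_{i,j}$ points towards $q_{i+1,j}$. By (S2), the staircase advances in the direction of the edge that it replaces. Let $t_{i,j}$ be the start of $B_{i,j}$.

We make one exception. At $s_0$, choose two directions $d$ and $d'$ strictly between those to $g_{2r}$ and $g_1$, with $d$ left of $d'$. Give $A_{0,0}$ the direction $d$ and $B_{0,M}$ the direction $-d'$. Make these two edges so short that the polygon stays simple. Their chords diverge, so by (F3) no point sees interior points of both. By choosing all starting points and lengths generically, we again ensure that no three vertices are collinear.

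\para{The lasers.}
For $1\le j\le M$, take a tiny segment of the ceiling line around $c_j$ and parametrize it by $[0,1]$. Replace the ceiling by a very flat zigzag with $O(rM)$ vertices. Choose it so that the parameters of the points of segment $j$ that lie in $P$ form a union $U_j$ of $r$ disjoint closed intervals.

The input is a vector $x\in[0,1]^N$ with $N=(r-1)M$. It has one coordinate $x_{i,j}$ for each hill $i$ and each $1\le j\le M$. Move $q_{i,j}$ to the point of segment $j$ with parameter $x_{i,j}$. Rotate $A_{i-1,j}$ and $B_{i,j-1}$ about their midpoints so that their lines follow it. The resulting polygon $P(x)$ has $O(rM)$ vertices and is computed with $O(rM)$ arithmetic operations.

The polygon $P(x)$ is in general position for every $x$. The vertices off the ceiling move so little that no three become collinear. The extension of an edge off the ceiling is too steep to graze the zigzag. The extension of a ceiling edge can only graze ceiling vertices, and we choose these with no three collinear.

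The optimum is at most $4r+1$. Two guards suffice for the staircase at $s_0$, one for each other staircase, and one for each chain between two staircases.

\begin{lemma}\label{lem:reduction}
$P(x)$ can be guarded by $2r$ contiguous guards if and only if there is a $j$ with $x_{i,j}\in U_j$ for all hills $i$.
\end{lemma}

\begin{proof}
Given such a $j$, we claim that $q_{i,j}$ guards $[t_{i-1,j},t_{i,j}]$ for every stage $i$. It is left of the long edges by (S1). It is left of $A_{i-1,j'}$ for $j'\ge j$, and of $B_{i,j'}$ for $j'<j$, by the order of the points $q_{i,\cdot}$. It is left of the other staircase edges by (S2). It lies in $P$, and its segments to the two endpoints leave the staircases outwards from reflex vertices. So it sees both endpoints by (S1), and (F2) proves the claim.

For the converse, note that no guardable chain passes from the interior of $A_{i-1,j}$ to the interior of $B_{i,j}$, unless one of these is an exceptional edge. For hills this follows from (F3), since the two chords hit the ceiling near $c_j$ and near $c_{j+1}$. For the other stages, (S3) shows that the half-planes of these two edges and of the barrier have no common point. Thus
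\begin{equation}\label{eq:level}
\nx(u)\le t_{i,j}\quad\text{whenever $u$ comes before the end of $A_{i-1,j}$.}
\end{equation}
If $i$ is a hill and $x_{i,j}\notin U_j$, then the chords of $A_{i-1,j}$ and $B_{i,j-1}$ hit the ceiling before they meet. By (F3), the bound then improves to $t_{i,j-1}$.

Consider a partition of the boundary into $2r$ guardable chains. Because of the two exceptional edges, some chain starts at a point $u\in[t_{0,1},t_{0,M}]$. Let $j$ be maximal with $t_{0,j}\le u$. By~\eqref{eq:level}, $\nx^i(u)\le t_{i,j}$ for $1\le i<2r$. If $x_{i,j}\notin U_j$ for some hill $i$, then this bound holds with $j-1$ from stage $i$ onwards. So $\nx^{2r}(u)$ is at most $t_{0,j-1}$, one lap later. This falls short of $u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For bounded $k$, the bound only says that the input must be read. Otherwise choose $r=\Theta(k)$ and $M=\Theta(n/k)$ so that $P(x)$ has at most $n$ vertices and $4r+1\le k$. By Lemma~\ref{lem:reduction}, a tree of depth $D$ for our problem gives a tree of depth $D+O(n)$ that decides the compact set
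\[
Y=\{x\in[0,1]^N:\ \exists j\ \forall i\ \ x_{i,j}\in U_j\}.
\]
This is a union of $M$ sets, one for each $j$. Any $s$ of them intersect in $r^{(r-1)s}$ disjoint boxes. By inclusion and exclusion, the Euler characteristic is
\[
\chi(Y)=\sum_{s=1}^M(-1)^{s-1}\binom Ms r^{(r-1)s}=1-\bigl(1-r^{r-1}\bigr)^M .
\]
Some Betti number is at least $|\chi(Y)|/(N+1)$, so its logarithm is at least $N\log r-O(N)$. As $N=\Theta(n)$, Theorem~\ref{thm:yao} gives $D=\Omega(n\log k)$ once $k$ exceeds a constant.
\end{proof}

\section{Conclusion}

We showed that the \textsc{Contiguous Art Gallery} problem has complexity $\Theta(n\log k)$ for all $k\ge2$, for polygons in general position. We leave open whether the same running time can be achieved in linear space, and whether the algorithm extends to chords that graze vertices. The latter does not follow by perturbing the input, since a perturbation may increase the optimum. Our bounds concern algebraic computation, so they do not settle the questions about bit complexity raised in~\cite{BCHR}.

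\end{document}
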